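\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\wt}{\widetilde}
\newcommand{\kk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}

\title{Moduli of curves with an $S_3$-cover are of general type from genus seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the moduli space of genus $g$ curves with a connected $S_3$-cover is of general type for every $g\geq7$. It has non-negative Kodaira dimension for $g=6$, and it is uniruled for $2\leq g\leq4$.
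\end{abstract}

\section{Introduction}

This paper concerns the Kodaira dimension of $X_g:=\Rb_{g,S_3}^{S_3}$, the moduli space of stable complex curves of genus $g$ with a connected admissible $S_3$-cover. Our main purpose is to lower to $7$ the genus from which it is known to be of general type.

Following the method of Harris, Mumford and Eisenbud \cite{HM,EH}, Galeotti proved in \cite{Ga} that $X_g$ is of general type for odd $g\geq13$. The best range known so far comes from the Prym moduli space $\Rb_g$, of which $X_g$ is a finite cover. That space is of general type for all $g\geq13$, by Farkas and Ludwig \cite{FL}, Bruns \cite{Br} for $g=15$, Farkas, Jensen and Payne \cite{FJP} for $g=13$, and Farkas \cite{Fa} for $g=16$. On the other hand $\Rb_9$ is uniruled \cite{FV}, so in low genus one needs divisors that do not come from $\Rb_g$. We prove the following.

\begin{teon}
The moduli space $X_g$ is of general type for every $g\geq7$. Moreover $\kappa(X_6)\geq0$, and $X_g$ is uniruled for $2\leq g\leq4$.
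\end{teon}

We do not determine $\kappa(X_5)$, nor the exact value of $\kappa(X_6)$.

An $S_3$-cover amounts to a double cover $\wt C\to C$ together with a point $\eta$ of order $3$ on its Prym variety. We consider the line bundles $L$ on $\wt C$ satisfying
$$\Nm L=\omega_C,\qquad h^0(L\otimes\eta^j)\geq k_j\quad(j=0,1,2).$$
When $\sum\binom{k_j}2=g$, the existence of such an $L$ is a divisorial condition on $X_g$. In genus $6$ the resulting class is proportional to the canonical class over irreducible curves. In genus $7$ we also use the $80$ line bundles with $(k_0,k_1,k_2)=(1,3,3)$: they define $80$ points of $|\omega_C|$, and we show that this configuration is semistable.

The underlying Prym--Brill--Noether theory is due to Welters \cite{We} and to De Concini and Pragacz \cite{DP}. Without translates, the divisor was studied in \cite{FGSV} for $g=6$ and by Bud \cite{Bud} in general. Divisors defined by the position of a torsion point appear in \cite{FL,CEFS}, and the passage from semistability to effectivity is the principle of Cornalba and Harris \cite{CH}. From \cite{Ga} we take the canonical class, the extension theorem for pluricanonical forms and, in genus $11$, the Koszul divisor.

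In \S\ref{s2} we reduce the problem to covers of irreducible curves. In \S\ref{s3} we compute two intersection numbers on the universal Prym variety, and in \S\ref{s4} we build the divisors. The theorem is proved in \S\ref{s5}.

\section{Structure of $X_g$}\label{s2}

We first fix the notation for the boundary, and then bound the coefficients of an effective divisor along covers of reducible curves. Throughout, $n:=g-1$.

\subsection{The boundary and the canonical divisor}

Given a connected \'etale $S_3$-cover $F\to C$, put $\wt C=F/A_3$ and let $\iota$ be its involution. The cyclic cover $F\to\wt C$ corresponds to a line bundle $\eta$ of order $3$ with $\iota^*\eta=\eta^{-1}$. This identifies $S_3$-covers with pairs $(\wt C\to C,\pm\eta)$, where $\eta\neq0$ is a $3$-torsion point of the Prym variety. The space $X_g$ is irreducible \cite{CLP} and has quotient singularities. We call $\pi\colon X_g\to\Mb_g$ the forgetful map.

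Three divisors of $\Rb_g$ lie over $\Delta_0$ (see \cite{FL}).
\begin{itemize}
\item On $\Delta'$ the general $\wt C$ is irreducible, with two nodes exchanged by $\iota$.
\item On $\Delta''$ it is a union $C'\cup C''$ of two copies of the normalization of $C$.
\item On $\Delta^r$ it has one node, which is fixed by $\iota$.
\end{itemize}
Their classes, and the pullbacks of these, are denoted by $\delta',\delta'',\delta^r$.

Write $\pi^*\delta_0=d_1+d_2+d_3$, where $d_m$ is the part along which the stabilizer at the node has order $m$. In the notation of \cite{Ga}, these are $\delta_0'$, $2\delta_{0,c_2}$ and $3\delta_{0,c_3}$. We have $d_2=2\delta^r$ and $d_1+d_3=\delta'+\delta''$, and $d_3$ lies over $\Delta'$. Set
$$\partial:=\delta'+\delta''+\tfrac32\delta^r=d_1+\tfrac34d_2+d_3,\qquad
\mathsf K:=13\lambda-2d_1-\tfrac32d_2-\tfrac43d_3 .$$
Over irreducible curves $\mathsf K$ is the canonical class of the moduli stack. For $g\geq4$, the Hurwitz formula and \cite{HM} show that
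\begin{equation}\label{eqK}
K_{X_g}-\Big(\mathsf K-3\pi^*\delta_1-2\sum_{i\geq2}\pi^*\delta_i\Big)\quad\text{is effective;}
\end{equation}
compare \cite[Lemma 3.2.4]{Ga}. We use the following result for $g\geq6$.

\begin{teo}[{\cite[Theorem 4.2.5]{Ga}}]\label{ext}
For $m$ large and divisible, every $m$-canonical form on the regular locus of $X_g$ extends to a desingularization.
\end{teo}

For $i\geq1$ write $\pi^*\delta_i=\sum d_\Gamma$, with $d_\Gamma$ supported on the component $\Gamma$ of $\pi^{-1}(\Delta_i)$.

\begin{defin}
We write $\D\succeq0$ if, in the rational cohomology of the locus of irreducible curves in $X_g$, the class $\D$ equals that of an effective $\Q$-divisor.
\end{defin}

The closure of such a divisor is numerically equivalent to $\D-\sum c_\Gamma d_\Gamma$ for some $c_\Gamma\in\Q$.

\subsection{Covers of reducible curves}

\begin{lemma}\label{freq}
Let $S$ be a surface of genus $i\geq2$ with at most one boundary component, and $\alpha\subset S$ a non-separating simple loop. In a mapping class group orbit of conjugacy classes of morphisms $\pi_1(S)\to S_3$, let $f_m$ be the proportion sending $\alpha$ to an element of order $m$. Then
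$$f_2\leq\frac{2^{2i-1}}{2^{2i}-1},\qquad f_3\leq3f_1 .$$
\end{lemma}
\begin{proof}
An orbit is determined by the conjugacy classes of the image and of the boundary monodromy. For cyclic image this follows from the symplectic representation, and for image $S_3$ it is proved in \cite{CLP}. So the sign character $\epsilon$ is either trivial or equidistributed among the non-trivial characters. This gives the first bound.

For the second we may assume that the image contains $A_3$. Fix $\epsilon$ trivial on $\alpha$. The lifts of $\epsilon$ are given by classes in $H^1(S,\mathbb F_3)$, with coefficients twisted by $\epsilon$, and the value on $\alpha$ is a linear form.

If the boundary monodromy is trivial, the orbit corresponds to the non-zero vectors of a space of dimension at least $2$. A linear form vanishes on at least a quarter of these. Otherwise the orbit corresponds to an affine hyperplane, on which the form is non-constant unless $\epsilon$ is Poincar\'e dual to $\alpha$. In that case $f_3/f_1\leq2+3/(2^{2i-1}-2)\leq3$.
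\end{proof}

\begin{prop}\label{crit}
Let $g\geq6$ and let
$$E\equiv s\lambda-b_1d_1-b_2d_2-b_3d_3-\sum c_\Gamma d_\Gamma$$
be an effective $\Q$-divisor containing no $\Gamma$.
\begin{enumerate}
\item All $c_\Gamma$ are non-negative. Over $\Delta_4$ we have $c_\Gamma\geq34\sum f_mb_m-4s$, for some $f_m$ as in Lemma \ref{freq} with $i=4$.
\item Suppose that $s\leq\frac{13}2$, $b_1\geq1$, $b_2\geq\frac34$, $b_3\geq\frac23$, and that $c_\Gamma\geq1$ over $\Delta_i$ for $i\geq4$. Then $\kappa(X_g)\geq0$. If $s<\frac{13}2$, then $X_g$ is of general type.
\end{enumerate}
\end{prop}
\begin{proof}
We take the full preimage in $\Gamma$ of a curve that moves in $\Delta_i$, as in \cite{FP,Ga}. It meets $E$ non-negatively. Moving the attaching point on the component of genus $g-i$ gives $c_\Gamma\geq0$.

Next attach a fixed curve at a base point of a Lefschetz pencil of genus $i$. For $i=1,2,3,4$ we use plane cubics, curves on K3 surfaces of degree $2$ and $4$, and $(3,3)$-curves on a quadric. The degrees $(\ell,h)$ of $(\lambda,\delta_0)$ are
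$$(1,12),\quad(3,30),\quad(4,36),\quad(4,34).$$
After dividing by its degree over the pencil, the preimage has $\lambda=\ell$, $d_m=hf_m$ and $d_\Gamma=-1$, and it misses the other $\Gamma$. Hence $c_\Gamma\geq h\sum f_mb_m-\ell s$, which completes (1).

In (2) we get $c_\Gamma\geq8-\frac{13}2=\frac32$ for $i=1$. For $i=2,3$, Lemma \ref{freq} gives $\sum f_mb_m\geq\frac34$, so $c_\Gamma\geq1$. By (\ref{eqK}), $K_{X_g}$ is numerically equivalent to $(13-2s)\lambda$ plus an effective divisor. If $s<\frac{13}2$ it is big, because $\lambda$ is. In any case a multiple of $K_{X_g}$ is effective: by \cite{CKP}, applied on a log resolution, a log canonical class that is numerically equivalent to an effective divisor has an effective multiple. We conclude by Theorem \ref{ext}.
\end{proof}

\section{Intersection numbers on the universal Prym variety}\label{s3}

In this section and the next, $g\geq6$, and we freely discard subsets of codimension $2$ from the base. Cohomology has rational coefficients.

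\subsection{The compactified family}

Take a general very ample divisor in the universal curve over the locus of irreducible curves in $\Rb_g$. It gives a smooth variety $U$, finite over that locus and \'etale along the boundary. It carries a family $\mc C\to U$ of curves $\wt C$, with a section $\sigma$ that avoids the nodes. Over $\Delta''$ we call $C'$ the component meeting $\sigma$. The anti-invariant differentials form a bundle with first Chern class $\lambda^-=\lambda-\frac14\delta^r$.

The line bundles of norm $\omega_C$ with $h^0$ even, respectively odd, extend to proper flat families $\mc P^+$ and $\mc P^-$ over $U$ with smooth total space. We recall their fibres from \cite{Be,Mu2} and \cite[\S4]{LSV}.
\begin{itemize}
\item Over smooth curves and over $\Delta^r$, the fibre is a torsor under the Prym variety, whose principal polarization we call $\xi$.
\item Over $\Delta''$ we take line bundles of bidegree $(n+e,n-e)$, with $e=1$ on $\mc P^+$ and $e=0$ on $\mc P^-$. The fibre is a torsor under the Jacobian of $C'$.
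\item Over $\Delta'$ we take the closure in the compactified Jacobian. The normalization of the fibre is a $\p^1$-bundle over the Prym variety $A$ of the normalized cover. Two disjoint sections, with numerically trivial normal bundles, are glued to form the singular locus $\Sigma$. The points of $\Sigma$ are direct images of line bundles from the normalization of $\wt C$. Along $\Sigma$ the family has equation $w_1w_2=z$, where $z$ defines $\Delta'$.
\end{itemize}
Let $\mc P$ be either family and $u\colon\mc C\times_U\mc P\to\mc P$ the projection. There is a universal sheaf $\mc L$ with a symmetric isomorphism $\iota^*\mc L\cong\mc Hom(\mc L,\omega_u)$. It is defined on a $\mu_2$-gerbe, which is harmless with rational coefficients. Put
$$\gamma_k:=-\tfrac{k!}2\ch_k(Ru_*\mc L),\qquad\Xi:=\gamma_1 .$$
By duality $\gamma_k=0$ for even $k$, and $\Xi$ restricts to $\xi$ on smooth fibres.

For a smooth point $y\in\wt C$, the class $c_1(\mc L|_y)$ on the fibre of $\mc P$ is independent of $y$, and it is opposite to $c_1(\mc L|_{\iota y})$. Therefore
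\begin{equation}\label{triv}
c_1(\mc L|_y)=0\quad\text{on the fibres of }\mc P\to U .
\end{equation}

Let $Y=\p(\mc L)$, which parametrizes colength one subsheaves of $L$. It is a small resolution of $\mc C\times_U\mc P$, and a family of nodal curves over $\mc P$. Let $\zeta=c_1(\mc O_Y(1))$, let $K$ be the relative canonical class, and let $\mc N\subset Y$ be the locus of nodes. The Grothendieck Riemann-Roch formula reads
\begin{equation}\label{grr}
\ch(Ru_*\mc L)=u_*\Big(e^\zeta\Big(\frac K{e^K-1}+[\mc N]\big(\tfrac1{12}+R\big)\Big)\Big),
\end{equation}
where $R$ has only terms of degree at least $2$ in the cotangent classes $\psi,\psi'$ at the node.

On a fibre of $\mc N\to U$, any product of two of $\zeta,\psi,\psi'$ vanishes. Indeed these classes are zero over $\Delta''$ and $\Delta^r$. Over $\Delta'$ the fibre consists of two copies of the $\p^1$-bundle above, and the classes are combinations of its two sections.

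We write $\int$ for the pushforward to the base. The group $H_2(U)$ is generated by closed oriented surfaces $B\to U$ meeting the boundary in finitely many points. We call a class \emph{negligible} if it vanishes after every such base change. Negligible classes do not affect pushforwards to $H^2(U)$.

\begin{lemma}\label{negl}
The class $\gamma_k$ is negligible for $k\geq5$. The class $\gamma_3$ vanishes on every fibre of $\mc P\to U$, and over every graph in $B$ that avoids the boundary.
\end{lemma}
\begin{proof}
We use a standard consequence of weights \cite{De}: a class on a smooth variety vanishes on a compact subvariety as soon as it vanishes on the normalization of that subvariety.

Put $x=\zeta-K/2$. By (\ref{triv}), $x$ vanishes on the fibres of $Y\to\mc C$, except over the nodes lying over $\Delta'$. Such an exceptional fibre is the union of a component of a fibre of $\mc N$ and of the projectivization of a sum of two numerically trivial line bundles on $\Sigma$. So $x^2$ vanishes on every fibre.

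After base change to $B$, the space $\mc C$ has real dimension $4$. By the Leray filtration, $x^4$ vanishes over any $3$-dimensional subcomplex of $\mc C$ that avoids the nodes. Take a fine triangulation with the nodes inside the $4$-simplices. Then $x^4$ is supported over the open $4$-simplices, and $x^2$ and $K^2$ vanish over each of them. Thus $x^6=x^4K^2=0$, and also $K^3=0$. The first term of (\ref{grr}) is $u_*\big(e^x\frac{K/2}{\sinh(K/2)}\big)$, and the node terms do not contribute in degree at least $3$. Hence $\gamma_k=0$ for $k\geq5$. Over a graph in $B$ the space $\mc C$ has dimension $3$, so $x^4$, $K^2$ and $\gamma_3$ vanish there.

Finally consider the normalization of a fibre of $\mc P$. There $\mc L$ is the kernel of a map from the direct image of a line bundle on the normalized curve onto a sum of line bundles, one at each node. The first line bundle satisfies (\ref{triv}), so its direct image has $\ch_3=0$. Each of the others is a quotient of a bundle with trivial Chern classes and rank $2$, so it has $c_1^2=0$. Hence $\gamma_3=0$ on the fibre.
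\end{proof}

Triangulating $B$ finely, we deduce that on any proper family over the base the product of two pullbacks of $\gamma_3$ is negligible. The same is true for the product of $\gamma_3$ with a divisor supported over the boundary.

\subsection{Two applications of Grothendieck Riemann-Roch}

\begin{prop}\label{numbers}
In $H^2(U)$ we have
$$\frac{12}{g!}\int\Xi^g=6\lambda-\partial+\frac{3e-1}2\,\delta'',\qquad
-\int\frac{\gamma_3\,\Xi^{g-3}}{(g-3)!}=9\lambda-\partial-\Big(\frac{3g}4-1\Big)\delta'' .$$
\end{prop}
\begin{proof}
Twisting $\mc L$ by $C''$ replaces $e$ with $e+2$. The cokernel of $\mc L\to\mc L(C'')$ has Euler characteristic $-(e+1)$, so $\Xi$ increases by $\frac{e+1}2\delta''$. Hence $\Theta:=\Xi-\frac{e^2}8\delta''$ can be computed from any twist.

On $\mc P^+$ the theta divisor has class $\Xi$ and contains no fibre, so the direct image of its line bundle is trivial. Grothendieck Riemann-Roch gives Mumford's formula $\int\Xi^g/g!=\frac12\lambda^--\frac1{12}\delta'$ (see \cite{Mu2}). Equivalently,
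\begin{equation}\label{theta}
\vartheta:=\int\frac{\Theta^g}{g!}=\tfrac12\lambda^--\tfrac1{12}\delta'-\tfrac18\delta''.
\end{equation}
Translation by $\iota\sigma-\sigma$ exchanges $\mc P^+$ and $\mc P^-$. The pullback of $\Theta$ by its $m$th power is a polynomial in $m$. The integral of the $g$th power of this pullback is then polynomial and $2$-periodic in $m$, hence constant. So (\ref{theta}) holds on $\mc P^-$ too, which proves the first formula.

For the second, consider
$$\mu\colon Y\to\mc P^{\mp},\qquad(y,L)\mapsto L(\iota y-y).$$
This is a morphism. Over $\Delta''$ and $\Delta^r$ the reason is that the target is a torsor under an abelian scheme. Over $\Delta'$, a colength one subsheaf $L'\subset L$ at $y$ has a dual $L''\supset L$ with $L''/L'=\C_y\oplus\C_{\iota y}$, and $\mu$ takes the preimage of $\C_{\iota y}$. The induced map $Y\to\mc C\times_U\mc P^\mp$ is birational. Comparing determinants of cohomology gives
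$$\mu^*\Theta=\Xi+\zeta-G,\qquad G=\tfrac18\delta''\ \text{ if }e=0,\qquad G=\tfrac12C''\ \text{ if }e=1 .$$

Multiply (\ref{grr}) by $e^\Xi$ and push forward to $H^2(U)$. By Lemma \ref{negl} the left side gives
$$-2g\big(\vartheta+\tfrac{e^2}8\delta''\big)+T,\qquad T:=-\frac13\int\frac{\gamma_3\,\Xi^{g-3}}{(g-3)!}.$$
On the right side $e^{\Xi+\zeta}=e^{\mu^*\Theta+G}$. We have $\int\mu^*\Theta^{g+1}=0$, and three terms remain.
\begin{itemize}
\item The term $-K/2$ gives $-2n\vartheta$, since $\deg K=4n$.
\item The term $(K^2+[\mc N])/12$ gives $\lambda+\lambda^--\frac16\delta'$. This is Mumford's relation $12\lambda=\kappa+\delta$ for $\mc C\to U$, without the two nodes over $\Delta'$. These do not count, because $\mu$ contracts the corresponding part of $\mc N$ into $\Sigma$.
\item The term $(G^2-GK)/2$ gives $-\frac n4\delta''$ if $e=0$, and $-(\frac n2+\frac14)\delta''$ if $e=1$.
\end{itemize}
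In both cases
$$T=2\vartheta+\lambda+\lambda^--\tfrac16\delta'-\tfrac n4\delta''=\lambda+2\lambda^--\tfrac13\delta'-\tfrac g4\delta'',$$
which is the second formula.
\end{proof}

\section{Translated Prym--Brill--Noether loci}\label{s4}

Let $\kk=(k_0,k_1,k_2)$ be integers between $0$ and $5$, all of the same parity, and put $N_j=\binom{k_j}2$. In the component $P^\pm$ of that parity define
$$V(\kk):=\{L\ |\ h^0(L\otimes\eta^j)\geq k_j\ \text{ for }j=0,1,2\}.$$

We recall its determinantal structure from \cite{Mu1,DP}. Choose a sufficiently ample $\iota$-invariant divisor $D\subset\mc C$, finite over the base and avoiding the nodes. The bundle $\mc V=u_*(\mc L(D)/\mc L(-D))$ is orthogonal. Its maximal isotropic subbundles $\mc W=u_*\mc L(D)$ and $\mc W'=u_*(\mc L/\mc L(-D))$ meet in $H^0(L)$. So $\{h^0\geq k\}$ is the preimage of a Schubert variety under the section $\mc W$ of an isotropic Grassmann bundle.

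The expected codimension is $N=\binom k2$. The expected class is the Schur function of the partition $(k-1,\dots,1)$, evaluated at the power sums $\gamma_i$ (see \cite{DP,FuP}). It has the form
\begin{equation}\label{schur}
c_k\Big(\Xi^N-\frac{N(N-1)}6\,\gamma_3\,\Xi^{N-3}+\cdots\Big),
\end{equation}
where $c_k=1$ for $k\leq2$, and $c_3=\frac13$, $c_4=\frac1{45}$, $c_5=\frac1{4725}$. The omitted terms are multiples of $\gamma_3^2$, $\gamma_5$ or $\gamma_7$.

\subsection{Two degenerations}

\begin{prop}\label{empty}
If $N_0+N_1+N_2\geq g$, then $V(\kk)$ is empty for a general point of $X_g$.
\end{prop}
\begin{proof}
Suppose not, and specialize to a cover in $\Delta''$, where $C=C'/(p\sim q)$. Then $\eta$ specializes to a point $\eta'$ of order $3$ on $C'$, which we may prescribe. After a base change we get a family $L$ of points of $V(\kk)$. Let $L_m$ be its twists by the components, so that $L_m|_{C'}=M_m:=M(mp+mq)$ and $L_{m+1}|_{C''}=\omega_{C'}\otimes M_m^{-1}$.

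The modules of sections of $L_m$ and $L_{m+1}$ are free of rank at least $k_0$. The natural maps between them compose to zero on the central fibre. There their kernels inject into $H^0(\omega_{C'}\otimes M_m^{-1})$ and $H^0(M_m)$, respectively. The same applies to the translates, so
$$h^0(M_m\otimes\eta'^j)+h^1(M_m\otimes\eta'^j)\geq k_j\quad\text{for all }m,j .$$
These conditions are closed, so we may let $q=p$. Since $\chi(M_m)\equiv k_j$ modulo $2$, a twist of $M\otimes\eta'^j$ by a multiple of $p$ then carries a $g^{k_j-1}_{n-1+k_j}$ with vanishing sequence at least $(0,2,\dots,2k_j-2)$ at $p$.

Now degenerate $C'$ to a rational curve containing $p$ with $n$ elliptic tails $(E_i,p_i)$, in such a way that $\eta'$ is non-trivial on every tail. In the $j$th limit linear series, call $E_i$ special if its aspect is a multiple of $p_i$. On the rational curve, the ramification weight at $p_i$ is at least $k_j-1$ for a special tail and at least $k_j$ for any other. The weight at $p$ is at least $N_j$, and the total weight is $k_jn$ by the Pl\"ucker formula. So there are at least $N_j$ special tails. No tail is special for two values of $j$. Hence $\sum N_j\leq n$, a contradiction.
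\end{proof}

If $L$ has norm $\omega_C$ and $H^0(L)=\langle s\rangle$, we put $\phi(L):=s\cdot\iota^*s\in H^0(\omega_C)$.

\begin{prop}\label{cycle}
For a general point of $X_g$ the following hold.
\begin{enumerate}
\item If $g=10$, the scheme $V(3,3,3)$ consists of $9!/27$ reduced points, and each translate of each of them has $h^0=3$.
\item If $g=7$, the scheme $V(1,3,3)$ consists of $80$ reduced points, all with $h^0(L)=1$. Every subspace $W\subset H^0(\omega_C)$ contains $\phi(L)$ for at most $\frac{80}7\dim W$ of them.
\end{enumerate}
\end{prop}
\begin{proof}
Degenerate $C$ to a cycle of $n$ general two-pointed elliptic curves $(E_i,p_i,q_i)$, with $q_i$ glued to $p_{i+1}$. Let $\wt C$ be the cycle $E_1,\dots,E_n,E_1',\dots,E_n'$. Consider the line bundles of norm $\omega_C$ and degree $1$ on each component. They form a smooth proper family with central fibre $\prod E_i$. Explicitly, $L|_{E_i}=\mc O(x_i)$ and $L|_{E_i'}=\mc O(x_i')$, where $x_i+x_i'\sim p_i+q_i$. Choose $\eta=(\eta_i)$ with all $\eta_i\neq0$.

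Form a word $w$ by writing $+$ when $x_i=p_i$, writing $-$ when $x_i=q_i$, and skipping the other indices. If $w$ is empty, then $h^0(L)=1$. In this case $\phi(L)$ is the differential with residue $1$ at every $p_i$ that vanishes at all the $x_i$ and $x_i'$. Otherwise $H^0(L)$ has a basis of sections supported on arcs running from a $+$ to an immediately following $-$. These are read in the cyclic word formed by $w$ and its opposite. So if $w$ has $b$ maximal constant blocks, $h^0(L)$ is the odd one of $b$ and $b-1$. In particular the family extends $P^-$, and $h^0(L)\geq3$ exactly when $w$ contains an alternating subword of length $3$.

An index $i$ gives a letter for at most one translate of $L$. Let $m=n/3$ be the number of conditions imposed. A point of the central fibre of $V(\kk)$ is thus an ordered partition of the indices into $m$ triples, with one of the two alternating words on each triple. There are $n!/3^m$ such points.

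The degeneracy locus in the total space therefore has the expected dimension. It is Cohen--Macaulay, hence flat over the base, of degree $n!/3^m$ by (\ref{schur}). So it is \'etale. The values of $h^0$ follow by semicontinuity.

Let now $g=7$. At each of the $80$ points, the pair $\{x_i,x_i'\}$ is either $\{p_i-\eta_i,q_i+\eta_i\}$ or $\{p_i+\eta_i,q_i-\eta_i\}$. On the affine line of differentials on $E_i$ with residue $1$, choose a coordinate taking the values $\pm1$ at these two divisors. Then $\phi(L)=(1,\varepsilon)$, where $\varepsilon\in\{\pm1\}^6$ alternates along both triples. Listing the $20$ ordered partitions with their $4$ choices of signs, we find the vertices of the two cubes
$$(a,-a,b,-b,c,-c),\qquad(a,b,-b,c,-c,a),\qquad a,b,c=\pm1 .$$
Each vertex occurs $4$ times, except $\pm(+,-,-,+,+,-)$ and $\pm(+,+,-,-,+,+)$, which occur $8$ times.

The two cubes span complementary $3$-spaces. In either one, a subspace of dimension $1,2,3$ contains at most $16,24,40$ of the vectors, counted with multiplicity. So a subspace $W'\subset\C^6$ of dimension $1,\dots,5$ contains at most
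$$16,\ 32,\ 40,\ 56,\ 64$$
of them. In each case this is less than $\frac{80}7(\dim W'+1)$.

The function $\#\{L\,|\,\phi(L)\in W\}-\frac{80}7\dim W$ is supermodular, so it has a largest maximizer $W$. This $W$ is invariant under $\varepsilon\mapsto-\varepsilon$. If the maximum were positive, $W$ would contain $(1,0)$, so $W=\C\oplus W'$, contradicting the bounds above. The inequality in (2) is an open condition, and the proof is complete.
\end{proof}

\subsection{The divisor classes}

Let $U'\to U$ be the normalized finite cover on which $\eta$ is defined. It is finite over the locus of irreducible curves in $X_g$, so it suffices to prove effectivity on $U'$. Let $\Delta_3$ be the reduced divisor with $d_3=3\Delta_3$.

Away from $\Delta_3$, the point $\eta$ acts on $\mc P\times_UU'$. Over $\Delta_3$ this space has equation $w_1w_2=z^3$, and we call $\mc Q$ its minimal resolution. By Mumford's construction of rank one degenerations \cite{Mu2}, the fibre of $\mc Q$ over $\Delta_3$ is a cycle of three $\p^1$-bundles $F_0,F_1,F_2$ over $A$. Translation by $\eta$ extends to an automorphism of $\mc Q$ that rotates the cycle.

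We obtain morphisms $\tau_j\colon\mc Q\to\mc P$, $L\mapsto L\otimes\eta^j$, where $\tau_j$ contracts the two components other than $F_j$. Put $\Xi_j=\tau_j^*\Xi$, and let $[V_j]$ be the pullback by $\tau_j$ of the class (\ref{schur}) for $k=k_j$.

\begin{defin}
Let $\ba=(a_0,a_1,a_2)$ satisfy $a_j\geq N_j$ and $\sum a_j=g$. Set $e_2=a_0a_1+a_1a_2+a_2a_0$ and
$$t=\frac{2\sum N_j(N_j-1)}{g(g-1)(g-2)},\qquad
\D(\kk,\ba):=(6+9t)\lambda-(1+t)\partial+\frac{4e_2}{3g(g-1)}\,d_3 .$$
\end{defin}

\begin{lemma}\label{class}
With $c=\prod c_{k_j}$ and $\beta=t(\frac{3g}4-1)-\frac{3e-1}2$, we have
\begin{equation}\label{eqD}
\int_{\mc Q}\prod_j[V_j]\,\Xi_j^{a_j-N_j}=\frac{c\,g!}{12}\big(\D(\kk,\ba)-\beta\delta''\big).
\end{equation}
\end{lemma}
\begin{proof}
Torsion translations act trivially on rational divisor classes of the generic fibre, so $\Xi_1-\Xi_0$ is vertical. On a ruling of $F_l$, the degree of $\Xi_j$ is $1$ if $j=l$ and $0$ otherwise. The degree of $F_j$ is $-2$ if $j=l$ and $1$ otherwise. Hence $\Xi_1-\Xi_0-\frac13(F_0-F_1)$ comes from the base. Its three translates add up to zero, so it vanishes. Thus $H=\Xi_j+\frac13F_j$ is independent of $j$.

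Expand $\prod(H-\frac13F_j)^{a_j}$. By symmetry, the terms of degree at most $1$ in the $F_j$ have an integral independent of $\ba$. The terms of degree at least $3$ integrate to zero. Moreover $\int F_jF_lH^{g-2}$ is $(g-2)!\,\Delta_3$ for $j\neq l$, and $-2(g-2)!\,\Delta_3$ for $j=l$. Comparing with $\ba=(g,0,0)$, we get
$$\int\prod\Xi_j^{a_j}=\int\Xi^g+\frac{e_2(g-2)!}9\,d_3 .$$

Now insert (\ref{schur}). By Lemma \ref{negl} and the remark after it, only the terms at most linear in the classes $\tau_j^*\gamma_3$ contribute. In a term containing $\tau_j^*\gamma_3$ we may replace every $\Xi_l$ with $\Xi_j$. Proposition \ref{numbers} gives the result.
\end{proof}

The refined intersection product \cite[Chapter 6]{Fu} writes $\prod[V_j]$ as a sum of classes supported on the distinguished varieties, which lie in the degeneracy locus.

\begin{lemma}\label{pos}
A distinguished variety that does not dominate the base contributes an effective divisor to the left side of (\ref{eqD}).
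\end{lemma}
\begin{proof}
By (\ref{triv}), on every fibre $\mc V$ is an iterated extension of numerically trivial line bundles. So $\mc V\cong\mc V^\vee$ and its quotient $\mc W^\vee$ are nef on the fibres. So is $\Xi$, since $2\Xi=-c_1(\mc W)-c_1(\mc W')$.

The normal bundle of our section of the product of the three Grassmann bundles is $\bigoplus\tau_j^*\bigwedge^2\mc W^\vee$. If the distinguished variety maps onto a divisor, the coefficient of that divisor is computed on a general fibre. There it is the degree of the intersection of a cone with the zero section of a nef bundle, cut by nef divisors. This is non-negative by the theorem of Fulton and Lazarsfeld (see \cite[Chapter 8]{La}). If the image has higher codimension, the contribution is zero.
\end{proof}

\begin{teo}\label{main}
Suppose that $\sum N_j=g$, and put $\ba=(N_0,N_1,N_2)$. Then $\D(\kk,\ba)\succeq0$ if the $k_j$ are odd. The same holds for $\kk=(4,2,0)$, $(4,2,2)$ and $(4,4,0)$, in genus $7$, $8$ and $12$ respectively.
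\end{teo}
\begin{proof}
By Proposition \ref{empty} and Lemma \ref{pos}, the class $\D(\kk,\ba)-\beta\delta''$ is represented by an effective divisor $E$. In the odd case $\beta>0$, and we are done. In the three even cases $\beta=\frac3{14},-\frac3{28},-\frac3{11}$. It therefore suffices to prove that $E$ contains $\Delta''$ with coefficient at least $\frac9{2g}$.

Restrict to a small disc transverse to $\Delta''$ at a very general point. On the central fibre put $M=L|_{C''}$, a line bundle of degree $n-1$ on a curve of genus $n$. Riemann-Roch and parity give $h^0(L)=2h^0(M)-2$ if $H^0(M)\to M|_{p+q}$ is onto, and $h^0(L)=2h^0(M)$ otherwise. So the central fibre of $\{h^0\geq4\}$ is
$$Z=\{M\ |\ h^0(M)\geq2,\ h^0(M(-p-q))\geq1\}.$$
This is a Brill--Noether locus of expected codimension $5$ and non-zero expected class. It has pure codimension $5$, by specialization to $p=q$ and the pointed Brill--Noether theorem \cite{EH}. Hence $\{h^0\geq4\}$ has pure codimension $6$ in the total space, and its cycle contains $Z$. On a very general Jacobian the integral Hodge classes of this codimension are multiples of $\xi^5/5!$. So $[Z]$ is a positive integer multiple of $\xi^5/5!$.

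Thus each $[V_j]$ is an effective cycle, and $[V_0]$ contains $Z$. The tangent bundle of the total space is nef on the central fibre. So effective cycles that meet only in that fibre have non-negative intersection number, as in Lemma \ref{pos}. The contribution of $Z$ alone is at least $c_{k_1}c_{k_2}\,n!/5!$. Dividing by $c\,g!/12$ gives $\frac{45\cdot12}{120\,g}=\frac9{2g}$.
\end{proof}

\subsection{The cases $g=10$ and $g=7$}

In these two genera we use the finite schemes of Proposition \ref{cycle}. Let $\mc Z\to U'$ be the normalization of their closure in $\mc Q$. Since $\beta>0$, Lemmata \ref{class} and \ref{pos} give
\begin{equation}\label{hor}
\frac{c\,g!}{12}\,\D(\kk,\ba)-\int_{\mc Z}\Xi_j\succeq0,
\end{equation}
where $\ba$ is obtained from $(N_0,N_1,N_2)$ by adding $1$ in position $j$.

\begin{prop}\label{ten}
For $g=10$ we have $\D\big((3,3,3),(4,3,3)\big)+\frac15\lambda\succeq0$.
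\end{prop}
\begin{proof}
The conormal space of $\{h^0\geq3\}$ is the image of the Prym--Petri map $s\wedge s'\mapsto s\,\iota^*s'-s'\iota^*s$ (see \cite{We,DP}). Since $V(3,3,3)$ is reduced and finite, the map
$$\bigoplus_j\textstyle\bigwedge^2H^0(L\otimes\eta^j)\longrightarrow H^0(\omega_{\wt C})^-$$
is an isomorphism at the general points of $\mc Z$.

Over the local ring of a divisor of $\mc Z$, the module $H_j$ of sections of $L\otimes\eta^j$ is free of rank $3$. By duality, the first cohomology module is $H_j^\vee$ modulo torsion. So $\mc O(-2\Xi_j)$ injects into $(\det H_j)^{\otimes2}=\det\bigwedge^2H_j$. The determinant of the map above therefore shows that $\lambda^-+2\sum\Xi_j$ is effective on $\mc Z$. Push forward and add twice the sum of the three classes (\ref{hor}). The result is $\frac{9!}{27}(5\D+\lambda^-)\succeq0$, and $\lambda-\lambda^-$ is effective.
\end{proof}

\begin{prop}\label{seven}
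For $g=7$ we have $\D\big((1,3,3),(1,3,3)\big)+\frac6{49}\big(\lambda-\frac13d_3\big)\succeq0$.
\end{prop}
\begin{proof}
Let $\mathbb E$ be the Hodge bundle of $C$. On the open subset of $\mc P^-$ where $h^0=1$, we have $(u_*\mc L)^{\otimes2}=\mc O(-2\Xi)$. So $\phi$ is a section of $\mathbb E(2\Xi)$ there, and it extends to $\mc P^-$ because the complement has codimension at least $2$. On $\Sigma$ the sections of $L$ come from the normalization, so $\phi$ has zero residue at the node.

Let $\mathbb E'$ be the kernel of the residue map $\mathbb E\to\mc O_{\Delta_3}$ on $U'$. Then $c_1(\mathbb E')=\lambda-\frac13d_3$. Since $\tau_0$ maps $F_1\cup F_2$ to $\Sigma$, the pullback $\tau_0^*\phi$ is a section of $\mathbb E'(2\Xi_0)$ on $\mc Q\setminus F_0$.

We claim that $\mc Z$ avoids $F_0$ over a general point of $\Delta_3$. Let $p,q$ be the branches of one node of $\wt C$. On $F_0$, the maps $\tau_1$ and $\tau_2$ take values in $\Sigma$, which is the odd Prym torsor of the normalized cover of genus $6$. They differ by a point $b\in A$ with
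$$3b=\pm(p-\iota p-q+\iota q).$$
Indeed, on the normalization $\eta$ is the sum of $b$ and of the fractional divisor $\mp\frac13(p-\iota p-q+\iota q)$. A point of $\mc Z\cap F_0$ would give two line bundles with $h^0\geq3$ differing by $b$.

The family of all such data $(p,q,b)$, over all smooth double covers of genus $6$, is irreducible. This is because $p\mapsto p-\iota p$ induces a surjection onto $H_1(A,\mathbb F_3)$. We may thus specialize to $p=q$ and $b$ of order $3$. This contradicts Proposition \ref{empty} for $g=6$ and $\kk=(3,3,1)$, and the claim follows.

The product of the $80$ vectors $\phi(L)$ is now a regular section of $\operatorname{Sym}^{80}\mathbb E'$, twisted by the norm of $\mc O(2\Xi_0)|_{\mc Z}$. By Proposition \ref{cycle} and the Hilbert--Mumford criterion, its general value is $\mathrm{SL}_7$-semistable. Evaluating a homogeneous invariant that does not vanish on it, we obtain
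$$2\int_{\mc Z}\Xi_0+\frac{80}7\Big(\lambda-\frac13d_3\Big)\succeq0 .$$
Add twice (\ref{hor}), in which $c\,g!/12=\frac{140}3$, and divide by $\frac{280}3$.
\end{proof}

\section{The Kodaira dimension of $X_g$}\label{s5}

We combine the classes of \S\ref{s4} with divisors from $\Mb_g$, and then treat low genus by test curves.

\subsection{General type}

\begin{teo}
The space $X_g$ is of general type for $g\geq7$, and $\kappa(X_6)\geq0$.
\end{teo}
\begin{proof}
For $g=13,14,15$ and $g\geq17$, the space $\Rb_g$ is of general type \cite{FL,Br,FJP}, and so is its finite cover $X_g$.

In the other genera we use the Brill--Noether and Petri divisors of \cite[Theorems 1 and 2]{EH}, scaled as $\mathsf M=s_g\lambda-\delta_0-\sum m_i\delta_i$.
\begin{itemize}
\item For $g=8,9,11$ we have $s_g=6+\frac{12}{g+1}$ and $m_i=\frac{6i(g-i)}{g+1}$.
\item For $g=2d-2=10,12,16$ we have $s_g=\frac{6d^2+d-6}{d(d-1)}$, and $m_i\geq\frac{3(d-2)(4d-3)}{d(d-1)}$ for $i\geq2$.
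\end{itemize}
In all cases $m_i\geq8$ for $i\geq4$.

Write $(s,v)$ for the class $s\lambda-\partial+v\,d_3$. Over irreducible curves $\pi^*\mathsf M+\frac14d_2=(s_g,0)$. The numerical hypotheses of Proposition \ref{crit}(2) on $s$ and the $b_m$ become $s\leq\frac{13}2$ and $v\leq\frac13$. The table lists the classes of \S\ref{s4}, after scaling, together with a convex combination of them and of $(s_g,0)$.

$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
g&\kk\text{ or source}&(s,v)&\text{weight}&\text{weight of }\mathsf M&\text{combination}\\\hline
6&(3,3,1)&(\frac{13}2,\frac13)&1&0&(\frac{13}2,\frac13)\\\hline
7&\text{Prop. \ref{seven}}&(\frac{584}{91},\frac{320}{819})&\frac{91}{121}&0&(\frac{784}{121},\frac{40}{121})\\
&(4,2,0)&(\frac{20}3,\frac4{27})&\frac{30}{121}&&\\\hline
8&(4,2,2)&(\frac{71}{11},\frac{26}{99})&\frac{22}{23}&\frac1{23}&(\frac{448}{69},\frac{52}{207})\\\hline
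9&(3,3,3)&(\frac{31}5,\frac7{15})&\frac57&\frac27&(\frac{227}{35},\frac13)\\\hline
10&\text{Prop. \ref{ten}}&(\frac{19}3,\frac{88}{189})&\frac7{10}&\frac18&(\frac{3893}{600},\frac{44}{135})\\
&(5,1,1)&(\frac{33}5,0)&\frac7{40}&&\\\hline
12&(4,4,0)&(\frac{25}4,\frac13)&\frac78&\frac18&(\frac{4265}{672},\frac7{24})\\\hline
16&(5,3,3)&(\frac{611}{99},\frac{322}{891})&\frac78&\frac18&(<\frac{25}4,\,<\frac13)
\end{array}$$
Every combination has $v\leq\frac13$, and has $s<\frac{13}2$ except for $g=6$.

For $g=11$ we use the Koszul divisor of \cite[\S5.2]{Ga} and the pullback of the divisor $\overline{\mc D}_{11:2}$ of \cite{FL}. After scaling, their classes over irreducible curves are
$$\tfrac{32}5\lambda-d_1-\tfrac{31}{40}d_2-\tfrac35d_3,\qquad\tfrac{32}5\lambda-d_1-\tfrac{11}{20}d_2-d_3 .$$
Combining these and $\pi^*\mathsf M$ with weights $\frac34,\frac18,\frac18$ gives
$$\tfrac{259}{40}\lambda-d_1-\tfrac{31}{40}d_2-\tfrac7{10}d_3,$$
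which also satisfies the numerical hypotheses, with $s<\frac{13}2$.

It remains to check that $c_\Gamma\geq1$ over $\Delta_i$ for $i\geq4$. There is nothing to check for $g\leq7$. For $g\geq9$ the weight of $\mathsf M$ is at least $\frac18$, and the other summands contribute non-negatively by Proposition \ref{crit}(1).

For $g=8$, apply Proposition \ref{crit}(1) and Lemma \ref{freq} to the first summand. It has $(b_1,b_2,b_3)=(1,\frac34,\frac{73}{99})$, so its coefficients over $\Delta_4$ are at least
$$34\Big(\frac{128}{255}\cdot\frac34+\frac{127}{255}\cdot\frac{53}{66}\Big)-\frac{284}{11}>\frac47 .$$
Hence the combination has $c_\Gamma>\frac{22}{23}\cdot\frac47+\frac1{23}\cdot\frac{32}3>1$. Proposition \ref{crit}(2) now applies in all cases.
\end{proof}

\subsection{Low genus}

\begin{teo}
The space $X_g$ is uniruled for $g=2,3,4$.
\end{teo}
\begin{proof}
If $X_g$ is not uniruled, then $K_{X_g}$ is pseudo-effective by \cite{BDPP}, and so is the canonical class of the stack. We exhibit a curve class in the locus of irreducible curves which is non-negative on all effective divisors and negative on $\mathsf K$. Intersection numbers of the preimage of a pencil are divided by its degree over the pencil.

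Let $B$ be the preimage of a general pencil of $(2,3)$-curves on a quadric, of plane quartics, or of $(3,3)$-curves on a quadric. The degrees of $(\lambda,\delta_0)$ are $(2,20)$, $(3,27)$ and $(4,34)$, and $B$ moves in $X_g$. By Lemma \ref{freq}, $\mathsf K\cdot B\leq13\lambda-\frac32\delta_0$. This is negative for $g=2,3$.

Let $g=4$ and fix a vanishing cycle. Among the $255$ double covers, $128$ degenerate into $\Delta^r$, one into $\Delta''$ and $126$ into $\Delta'$. For each of the last kind, $242$ of the $728$ points $\eta$ have trivial stabilizer at the node. Exactly $2$ of those become trivial on the normalization. They define a divisor $\Delta^T\subset X_4$, which is birational to $\Delta'$ and hence irreducible. We find
$$\mathsf K\cdot B=52-\frac{34}{255}\Big(192+2+126\cdot\frac{484+648}{728}\Big)=\frac2{195},\qquad
\Delta^T\cdot B=34\cdot\frac{126}{255}\cdot\frac2{728}=\frac3{65}.$$

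Glue two base points of a pencil of plane quartics, and let $B'$ be the preimage of this curve in $\Delta^T$. It moves in $\Delta^T$. The fixed node contributes $-2$ to $d_1$ and to $\Delta^T$. At each of the other $27$ nodes the stabilizer has order $2$ with proportion $\frac{32}{63}$, and is trivial otherwise. Thus
$$\mathsf K\cdot B'=39+4-27\cdot\frac{110}{63}=-\frac{29}7,\qquad\Delta^T\cdot B'\geq-2 .$$
The class $B+\frac3{130}B'$ is therefore non-negative on $\Delta^T$ and on every other prime divisor, while it is negative on $\mathsf K$.
\end{proof}

\end{document}
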